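# A short proof of the homogenization of ferromagnetic energies on planar Poisson sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braides and Piatnitski proved that nearest-neighbour ferromagnetic energies on a planar Poisson process almost surely Γ-converge to a multiple of the perimeter. The multiple is the time constant of the Voronoi graph. We give a short proof of the full theorem, including compactness, from textbook results. Two elementary estimates show that the rescaled graph distance converges to a positive multiple of the Euclidean distance. One deterministic lemma, which replaces short arcs of an interface by their chords, then gives compactness and both Γ-inequalities.

## 1. Introduction

### The theorem

Let $\mathcal N$ be a Poisson process of intensity 1 in $\mathbb R^2$. Almost surely its Voronoi cells
$$C_p=\{x:|x-p|=\operatorname{dist}(x,\mathcal N)\},\qquad p\in\mathcal N,$$
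are compact convex polygons forming a locally finite edge-to-edge tiling. Let $G$ be the graph of their vertices and edges, and let $G_\varepsilon=\varepsilon G$.

Let $\pi(x)$ be a vertex of $G$ nearest to $x$, with ties broken arbitrarily. Let $m(x,y)$ be the least number of edges in a path of $G$ from $\pi(x)$ to $\pi(y)$. This is the function called $m_0$ in [BP].

We identify a spin function $u:\varepsilon\mathcal N\to\{\pm1\}$ with the union $V$ of the cells $\varepsilon C_p$ for which $u(\varepsilon p)=1$, and call $V$ a *configuration*. Its energy is $\varepsilon$ times the number of pairs of Delaunay neighbours with opposite spins, that is,
$$E_\varepsilon(V)=\varepsilon\,\#\{\text{edges of }G_\varepsilon\text{ contained in }\partial V\}.$$
We write $V_\varepsilon\to A$ if $\mathbf 1_{V_\varepsilon}\to\mathbf 1_A$ in $L^1_{\rm loc}(\mathbb R^2)$. The perimeter $\operatorname{Per}(A)$ is the length of the reduced boundary if $A$ has finite perimeter, and $+\infty$ otherwise.

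**Theorem** (Braides–Piatnitski). *There is a deterministic $\tau\in(0,\infty)$ such that, almost surely, the following hold along every sequence $\varepsilon\to0$.*

- **(a)** *$m(0,te_1)/t\to\tau$ as $t\to\infty$.*
- **(b)** *If $\sup_\varepsilon E_\varepsilon(V_\varepsilon)<\infty$, then a subsequence of $V_\varepsilon$ converges to a set of finite perimeter.*
- **(c)** *If $V_\varepsilon\to A$, then $\liminf E_\varepsilon(V_\varepsilon)\ge\tau\operatorname{Per}(A)$.*
- **(d)** *For every set $A$ of finite perimeter there are configurations $V_\varepsilon\to A$ with $\limsup E_\varepsilon(V_\varepsilon)\le\tau\operatorname{Per}(A)$.*

*In particular, $E_\varepsilon$ almost surely Γ-converges to $\tau\operatorname{Per}$.*

This is Theorem 2.3 of [BP] together with its Lemma 2.2. All references to [BP] follow the arXiv version.

### Previous work

Alicandro, Cicalese and Ruf [ACR] homogenized such energies on random point sets with uniformly bounded holes and uniformly separated points. A Poisson process has neither property.

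To my knowledge, the only existing proof of the Theorem is that of [BP]. It isolates an infinite cluster of "regular" cells by comparison with Bernoulli percolation. It relies on Pimentel's estimates for Voronoi polyominoes [Pi], the channel property of supercritical percolation [Ke], and the chemical-distance estimates of Garet and Marchand [GM]. Regular clusters also underlie the later treatment of Dirichlet energies in [BC].

### What is new

The contribution of this paper is the proof. It needs none of those three results, no regular cells and no blow-up, and it assumes no shape theorem.

| Step | In [BP] | Here |
|---|---|---|
| $\tau>0$, confinement of paths | polyomino estimates | one union bound (Lemma 1) |
| Integrability of $m$ | block percolation, lattice animals | probability of an empty disc (Lemma 2) |
| Equicontinuity of $m$ | chemical distance, holes of the infinite cluster | Morrey's inequality |
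| Compactness | polyomino estimates, sorting of contours | chords (Lemma 4) |
| Lower bound | blow-up, channels of regular cells | the same chords |
| Upper bound | shortest paths, compactness, polyomino estimates | shortest paths, Lemma 4 |

Several ideas are borrowed.

- Replacing contours by polygons is the skeleton method of the Wulff construction [ACC, DKS]. It is combined with odd winding numbers and a first-passage norm in [BLPR]. The point of Lemma 4 is that its error is a small multiple of the energy, however many contours there are and however small they are.
- Proposition 3 is a shape theorem of a familiar kind. See [VW] for Voronoi graphs and [Bo] for stationary weights.
- Combining Morrey's inequality with the ergodic theorem is a device from stochastic homogenization; see for instance [AS].
- Moving the base point by the ergodic theorem is standard and is also done in [BP]. The recovery sequence is that of [BP].

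### Notation and standard tools

$B(x,r)$ is the open disc, $B_r=B(0,r)$, and $|A|$ is area. The letter $C$ denotes absolute constants, and $C_R$ constants depending only on $R$. Every nonzero translation acts ergodically on the Poisson process. We use the following textbook results.

**Kingman's theorem** [Kr, Ch. 1]. If $X_{j,k}\ge0$ is a stationary ergodic subadditive process and $\mathbb EX_{0,1}<\infty$, then $X_{0,n}/n\to\inf_k\mathbb EX_{0,k}/k$ almost surely.

**The ergodic theorem** [Kr, Ch. 6]. If $F(\mathcal N)\ge0$ is integrable, then almost surely, for every disc $B$,
$$\varepsilon^2\sum_{z\in\mathbb Z^2,\ \varepsilon z\in B}F(\mathcal N-z)\longrightarrow|B|\,\mathbb EF\qquad(\varepsilon\to0).\tag{1}$$
(The usual statement covers rectangles with a corner at the origin. Inclusion–exclusion gives all rational rectangles, and approximation gives all discs.)

**Morrey's inequality** [EG, Ch. 4]. For Lipschitz $g$ and $x,y\in B_R$,
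$$|g(x)-g(y)|\le C_R\|\nabla g\|_{L^4(B_R)}|x-y|^{1/2}.$$

**Sets of finite perimeter** [AFP, Ch. 3], [Ma, Chs. 12–13]. Sets with uniformly bounded perimeter are precompact in $L^1(B_R)$, and the relative perimeter $\operatorname{Per}(\cdot\,;B_R)$ is lower semicontinuous there. If $\operatorname{Per}(A)<\infty$, then $A$ or its complement is an $L^1$ limit of bounded polygonal sets whose perimeters tend to $\operatorname{Per}(A)$.

## 2. Two estimates

The *cost* $\ell(\gamma)$ of a walk $\gamma$ in $G_\varepsilon$ is $\varepsilon$ times its number of steps. Diameters are Euclidean. The first estimate says that a cheap walk cannot go far.

**Lemma 1.** *Almost surely, for all small $\varepsilon$, every walk $\gamma$ in $G_\varepsilon$ that meets $B_{1/\varepsilon}$ satisfies*
$$\operatorname{diam}\gamma\le500\,\big(\ell(\gamma)+\varepsilon^{2/3}\big).$$

*Proof.* Tile the plane by a grid of closed squares of side 3. Call a square *occupied* if it contains a point of $\mathcal N$. If $y\in C_p$ lies in an occupied square, then $|y-p|\le3\sqrt2<5$. At most 25 squares meet $B(p,5)$. Hence each cell, and so each edge of $G$, meets at most 25 occupied squares.

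A *$k$-chain* is a sequence of $k$ distinct squares, each touching the previous one. Call it *bad* if at least half of its squares are unoccupied. A given $k$-chain is bad with probability at most $2^ke^{-9k/2}$. There are at most $Ck^{12}8^k$ such chains whose first square meets $B_{k^6}$. Since $16e^{-9/2}<1$, the Borel–Cantelli lemma shows that almost surely, for all large $k$, none of them is bad.

Let $\gamma$ be a walk in $G$ with $n\ge1$ steps that passes through a point $x\in B_{1/\varepsilon^2}$. Put $k=50n+\lceil\varepsilon^{-1/3}\rceil$. Then $x\in B_{k^6}$, and $k$ is large if $\varepsilon$ is small. The walk meets at most $25n<k/2$ occupied squares, so any $k$-chain of squares meeting $\gamma$ is bad. Therefore no such chain starts at a square containing $x$.

Since $\gamma$ is connected, each of its points is thus reached from $x$ by a chain of fewer than $k$ squares. So $\gamma\subset B(x,5k)$ and
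$$\operatorname{diam}\gamma\le10k\le500\,(n+\varepsilon^{-1/3}).$$
Now scale by $\varepsilon$. ∎

The second estimate says that nearby points are joined by few edges. For $z\in\mathbb Z^2$, consider the vertices of $G$ that are nearest to some point of $z+[0,1]^2$. Let $W_z$ be the largest graph distance between two of them. The field $(W_z)$ is stationary, and for any tie-breaking rule
$$m(x,y)\le W_z\qquad\text{for }x,y\in z+[0,1]^2.\tag{2}$$

**Lemma 2.** $\mathbb EW_0^4<\infty$.

*Proof.* For an integer $r\ge2$, let $H_r$ be the event that every point of $B_{6r}$ is within distance $r$ of $\mathcal N$. A bounded number of discs of diameter $r$ cover $B_{6r}$, so $\mathbb P(H_r^c)\le Ce^{-\pi r^2/4}$.

Suppose that $H_r$ holds and that $C_p$ meets $B_{3r}$. Then $p\in B_{4r}$, and all of $C_p$ is within distance $r$ of $p$. Otherwise, by convexity, $C_p$ would contain a point whose distance from $p$, and hence from $\mathcal N$, lies in $(r,2r]$. That point would be in $B_{6r}$, contradicting $H_r$.

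In particular, each point of $[0,1]^2\subset B_r$ is within $2r$ of the vertices of its own cell, so its nearest vertices lie in $B_{3r}$. The cells meeting $B_{3r}$ have connected union, so their edges form a connected graph containing these vertices. Each such edge lies in $B_{5r}$, and is therefore the common side of the cells of two points of $\mathcal N\cap B_{6r}$. Thus
$$W_0\le N_r^2\quad\text{on }H_r,\qquad\text{where }N_r=\#(\mathcal N\cap B_{6r}).$$
Let $\rho$ be the least $r$ for which $H_r$ holds. It is almost surely finite, and by Cauchy–Schwarz
$$\mathbb EW_0^4\le\sum_{r\ge2}(\mathbb EN_r^{16})^{1/2}\,\mathbb P(\rho=r)^{1/2}\le C\sum_{r\ge2}r^{16}e^{-\pi(r-1)^2/8}<\infty.\qquad∎$$

## 3. Convergence of the graph distance

Put $\pi_\varepsilon(x)=\varepsilon\pi(x/\varepsilon)$ and $m_\varepsilon(x,y)=\varepsilon\,m(x/\varepsilon,y/\varepsilon)$. Thus $m_\varepsilon(x,y)$ is the least cost of a walk in $G_\varepsilon$ from $\pi_\varepsilon(x)$ to $\pi_\varepsilon(y)$. It is symmetric and satisfies the triangle inequality.

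**Proposition 3.** *There is a deterministic $\tau\in(0,\infty)$ such that, almost surely, $\pi_\varepsilon(x)\to x$ for every $x$, and*
$$m_\varepsilon(x,y)\to\tau|x-y|\quad\text{locally uniformly on }\mathbb R^2\times\mathbb R^2.$$

*Proof.* Applying (1) to an indicator function gives the following fact.

> $(*)$ If $\mathbb P(\mathcal N\in H)>0$, then almost surely, for every $x\in\mathbb R^2$, there are $z_\varepsilon\in\mathbb Z^2$ with $\varepsilon z_\varepsilon\to x$ and $\mathcal N-z_\varepsilon\in H$.

Taking for $H$ the event that $G$ has a vertex in $[0,1]^2$, we get $\pi_\varepsilon(x)\to x$.

*Step 1: equicontinuity.* By (1) and Lemma 2, almost surely, for every $R$ and all small $\varepsilon$,
$$\varepsilon^2\sum_{\varepsilon z\in B_{R+1}}W_z^4\le C_R.$$
In particular, each term satisfies $\varepsilon W_z\le C_R\,\varepsilon^{1/2}$.

Fix $x\in B_R$ and let $f=m_\varepsilon(x,\cdot)$. By (2), the oscillation of $f$ on the square $\varepsilon(z+[0,1]^2)$ is at most $\varepsilon W_z$. Cut each such square along a diagonal, and let $g$ be the piecewise affine function equal to $f$ on $\varepsilon\mathbb Z^2$. On that square, $|f-g|\le\varepsilon W_z$ and $|\nabla g|\le\sqrt2\,W_z$. Hence
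$$\sup_{B_R}|f-g|\le C_R\,\varepsilon^{1/2},\qquad\|\nabla g\|_{L^4(B_R)}\le C_R.$$
Since $f(x)=0$, Morrey's inequality gives
$$m_\varepsilon(x,y)\le C_R\big(|x-y|^{1/2}+\varepsilon^{1/2}\big)\qquad\text{for all }x,y\in B_R.\tag{3}$$

*Step 2: rays from the origin.* The points with two nearest vertices lie on countably many lines. By stationarity and Fubini's theorem, a fixed point almost surely has a unique nearest vertex. We use invariance properties of $m$ only at countably many fixed points, so ties play no role.

For a unit vector $v$, the process $X_{j,k}=m(jv,kv)$ is stationary, ergodic and subadditive. It is integrable by (2) and Lemma 2. Kingman's theorem gives $m(0,nv)/n\to\tau$ almost surely, for a finite constant $\tau$. By rotation invariance, $\tau$ does not depend on $v$.

*Step 3: other base points.* Fix $v$ and $\eta>0$. By Step 2, for large $K$ the event
$$H=\big\{\,|m(0,nv)-\tau n|\le\eta n+K\ \text{ for all integers }n\ge0\,\big\}$$
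has positive probability. Given $x\in\mathbb R^2$ and $s\ge0$, take $z_\varepsilon$ from $(*)$, and put $x_\varepsilon=\varepsilon z_\varepsilon$ and $s_\varepsilon=\varepsilon\lfloor s/\varepsilon\rfloor$. Then
$$|m_\varepsilon(x_\varepsilon,x_\varepsilon+s_\varepsilon v)-\tau s_\varepsilon|\le\eta s+\varepsilon K.$$
Since $x_\varepsilon\to x$ and $s_\varepsilon\to s$, the triangle inequality and (3) give
$$\limsup_{\varepsilon\to0}|m_\varepsilon(x,x+sv)-\tau s|\le\eta s.$$
Apply this with $\eta=1,\frac12,\frac13,\dots$ and with $v$ in a countable dense subset of the circle. Almost surely, $m_\varepsilon(x,y)\to\tau|x-y|$ on a dense set of pairs $(x,y)$. By (3) and the triangle inequality, the convergence holds everywhere and is locally uniform.

*Step 4: positivity.* Apply Lemma 1 to a cheapest walk from $\pi_\varepsilon(0)$ to $\pi_\varepsilon(e_1)$, and let $\varepsilon\to0$. This gives $1\le500\,\tau$. ∎

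Taking $x=0$, $y=e_1$ and $\varepsilon=1/t$ proves part **(a)** of the Theorem.

## 4. From distances to perimeters

Fix a realization for which Lemma 1 and Proposition 3 hold, and let $\varepsilon$ be small. The rest of the proof is deterministic. Regions of the plane are identified up to null sets.

Let $\Gamma$ be a finite family of closed polygonal curves, which may cross or overlap. Let $I(\Gamma)$ be the set of points around which the winding numbers of these curves have an odd sum. The indicator of $I(\Gamma)$ is locally constant off the curves, and it jumps exactly across the segments traversed an odd number of times. This has two consequences.

- **(I1)** $\operatorname{Per}(I(\Gamma))$ is at most the total Euclidean length of $\Gamma$.
- **(I2)** Let $V$ be a configuration of finite energy or a bounded polygonal set. Each vertex meets an even number of boundary edges, so $\partial V$ splits into a finite family $\Gamma$ of edge-disjoint cycles. The indicators of $V$ and $I(\Gamma)$ jump across the same edges. Hence $V$ is $I(\Gamma)$ or its complement, and $V=I(\Gamma)$ if $V$ is bounded.

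An *arc* of a walk is a subwalk, and its *chord* is the segment joining its endpoints.

**Lemma 4** (straightening). *Let $\Gamma$ be a finite family of closed walks in $G_\varepsilon$, of total cost $\ell(\Gamma)$. Cut the walks into arcs, and suppose that each arc meets $B_{1/\varepsilon}$ and has cost at most $\delta$. Let $\Gamma'$ be obtained by replacing each arc by its chord. Then*
$$|I(\Gamma)\,\triangle\,I(\Gamma')|\le C\,(\delta+\varepsilon^{1/3})\,\ell(\Gamma).$$

*Proof.* An arc $\alpha$ followed by its reversed chord is a loop, and the winding number of this loop vanishes outside the convex hull of $\alpha$. The total winding numbers of $\Gamma$ and $\Gamma'$ differ by the sum of the winding numbers of these loops. So the convex hulls of the arcs cover $I(\Gamma)\triangle I(\Gamma')$.

An arc with at least one step has $\varepsilon\le\ell(\alpha)\le\delta$. By Lemma 1,
$$|\operatorname{conv}\alpha|\le(\operatorname{diam}\alpha)^2\le C\big(\ell(\alpha)^2+\varepsilon^{4/3}\big)\le C\,(\delta+\varepsilon^{1/3})\,\ell(\alpha).$$
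Sum over the arcs. ∎

### Proof of (b) and (c)

Suppose that $E_\varepsilon(V_\varepsilon)\le M$, and fix $R$. We construct sets $P_\varepsilon$ with
$$\tau\operatorname{Per}(P_\varepsilon)\le E_\varepsilon(V_\varepsilon)+o(1),\qquad|(P_\varepsilon\triangle V_\varepsilon)\cap B_R|\to0.\tag{4}$$

Split $\partial V_\varepsilon$ into cycles as in (I2), and let $\Gamma_\varepsilon$ consist of those that meet $B_R$. Then $\ell(\Gamma_\varepsilon)\le E_\varepsilon(V_\varepsilon)\le M$. The other cycles have constant winding number on $B_R$. So, within $B_R$, the set $V_\varepsilon$ agrees with $I(\Gamma_\varepsilon)$ or with its complement.

By Lemma 1, $\Gamma_\varepsilon$ lies in $B_{R'}$, where $R'=R+500(M+1)$. By Proposition 3,
$$\eta_\varepsilon:=\sup_{x,y\in B_{R'}}\big|\,m_\varepsilon(x,y)-\tau|x-y|\,\big|\to0.$$
Let $\delta_\varepsilon$ be the least positive integer multiple of $\varepsilon$ with $\delta_\varepsilon\ge\sqrt{\eta_\varepsilon}$. Then $\delta_\varepsilon\to0$ and $\eta_\varepsilon/\delta_\varepsilon\to0$.

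Cut each cycle $\gamma\in\Gamma_\varepsilon$ into $\lceil\ell(\gamma)/\delta_\varepsilon\rceil$ arcs of cost at most $\delta_\varepsilon$. Replace the arcs by their chords to obtain $\Gamma'_\varepsilon$. A cycle with $\ell(\gamma)\le\delta_\varepsilon$ is a single arc, and its chord is a point. Any other cycle has at most $2\ell(\gamma)/\delta_\varepsilon$ arcs. So at most $2M/\delta_\varepsilon$ chords have positive length.

An arc $\alpha$ with endpoints $a,b$ satisfies
$$\tau|a-b|\le m_\varepsilon(a,b)+\eta_\varepsilon\le\ell(\alpha)+\eta_\varepsilon.$$
Summing over the chords of positive length and using (I1), we get
$$\tau\operatorname{Per}(I(\Gamma'_\varepsilon))\le E_\varepsilon(V_\varepsilon)+2M\eta_\varepsilon/\delta_\varepsilon.$$
Lemma 4 gives $|I(\Gamma_\varepsilon)\triangle I(\Gamma'_\varepsilon)|\le CM(\delta_\varepsilon+\varepsilon^{1/3})\to0$. Thus (4) holds with $P_\varepsilon$ equal to $I(\Gamma'_\varepsilon)$ or its complement.

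To prove (c), we may assume that the lower limit is finite, and pass to a subsequence with bounded energies that attains it. By (4), $P_\varepsilon\to A$ in $L^1(B_R)$. Lower semicontinuity gives
$$\tau\operatorname{Per}(A;B_R)\le\liminf E_\varepsilon(V_\varepsilon).$$
Now let $R\to\infty$.

To prove (b), note that the sets $P_\varepsilon$ have bounded perimeter, because $\tau>0$. By (4), the sequence $V_\varepsilon$ is precompact in $L^1(B_R)$ for every $R$. A diagonal subsequence converges to some set $A$, and $\operatorname{Per}(A)<\infty$ by (c). ∎

### Proof of (d)

Reversing all spins preserves the energy. By polygonal approximation and a diagonal argument, it therefore suffices to do the following. Given a bounded polygonal set $A$ and $\delta>0$, we find configurations $V_\varepsilon$ with
$$\limsup E_\varepsilon(V_\varepsilon)\le\tau\operatorname{Per}(A),\qquad\limsup|V_\varepsilon\triangle A|\le C\delta\,\tau\operatorname{Per}(A).\tag{5}$$

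Write $A=I(\Gamma)$ as in (I2), and subdivide $\Gamma$ into finitely many segments $[x_i,y_i]$ with $\tau|x_i-y_i|<\delta$. Replace each segment by a cheapest walk in $G_\varepsilon$ from $\pi_\varepsilon(x_i)$ to $\pi_\varepsilon(y_i)$. These arcs join up into a family $\Gamma_\varepsilon$ of closed walks.

The set $V_\varepsilon=I(\Gamma_\varepsilon)$ is a union of cells, and all its boundary edges belong to $\Gamma_\varepsilon$. By Proposition 3,
$$E_\varepsilon(V_\varepsilon)\le\ell(\Gamma_\varepsilon)=\sum_im_\varepsilon(x_i,y_i)\longrightarrow\tau\sum_i|x_i-y_i|=\tau\operatorname{Per}(A).$$

For small $\varepsilon$, every arc meets $B_{1/\varepsilon}$ and costs less than $\delta$. Lemma 4 gives
$$\limsup|V_\varepsilon\triangle I(\Gamma'_\varepsilon)|\le C\delta\,\tau\operatorname{Per}(A).$$
The vertices $\pi_\varepsilon(x_i)$ of $\Gamma'_\varepsilon$ converge to the vertices $x_i$ of $\Gamma$. So around each point off $\Gamma$ the winding numbers of $\Gamma'_\varepsilon$ and $\Gamma$ eventually agree. By dominated convergence, $|I(\Gamma'_\varepsilon)\triangle A|\to0$. This proves (5) and completes the proof of the Theorem. ∎

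## Appendix: empirical measures

Remark 3.4 of [BP] also expresses the convergence of configurations through the measures
$$\mu_\varepsilon(V)=\varepsilon^2\sum_{p\in V\cap\varepsilon\mathcal N}\delta_p,$$
where $\delta_p$ is the Dirac mass at $p$. The following fact is not used above. It shows that the Theorem holds in that formulation too.

**Proposition 5.** *Almost surely, for all configurations $V_\varepsilon$ and all measurable sets $A$, we have $V_\varepsilon\to A$ if and only if $\mu_\varepsilon(V_\varepsilon)\to\mathbf 1_A\,dx$ vaguely.*

*Proof.* By (1), $\mu_\varepsilon(\mathbb R^2)\to dx$. So every subsequence has a further subsequence along which $\mu_\varepsilon(V_\varepsilon)\to f\,dx$ and $\mathbf 1_{V_\varepsilon}dx\to g\,dx$ vaguely, with $0\le f,g\le1$. The reversed configurations have limits $1-f$ and $1-g$.

Let $a(r)$ be the intensity of those points of $\mathcal N$ that have another point of $\mathcal N$ within distance $2r$. Then $a(r)\to0$ as $r\to0$, and every remaining point $p$ has $B(p,r)\subset C_p$. Next, the part of the plane at distance at least $r$ from $\mathcal N$ has area fraction $e^{-\pi r^2}$, and the rest of each cell $C_p$ lies in $B(p,r)$. By (1), these two observations give, for all rational $r>0$ and almost everywhere,
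$$f\le\frac{g}{\pi r^2}+a(r),\qquad g\le\pi r^2f+e^{-\pi r^2}.$$
Let $r\to0$ in the first inequality and $r\to\infty$ in the second. We get $\{f=0\}=\{g=0\}$. Reversing the spins gives $\{f=1\}=\{g=1\}$. Hence $f=\mathbf 1_A$ if and only if $g=\mathbf 1_A$. Finally, indicator functions converge vaguely to an indicator function exactly when they converge to it in $L^1_{\rm loc}$. ∎
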